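# Global weak solutions for viscoelastoplastic fluids without stress diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a three-dimensional incompressible fluid whose internal stress is transported by the Zaremba–Jaumann rate and obeys a nonsmooth convex flow rule. Eiter, Hopf and Lasarzik showed that, as stress diffusion vanishes, solutions converge weakly to an energy-variational solution. In that limit neither the Jaumann term nor the plastic strain rate is identified. For every convex dissipation density, we prove that the stresses converge strongly in $L^\infty(0,T;L^2)$. The limit solves the non-diffusive system in the sense of distributions, and the flow rule holds almost everywhere. We need only finite-energy data and a Lipschitz domain.

## 1. Introduction and results

### 1.1 The model

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, and let $T_*\in(0,\infty]$, $\mu>0$, $\eta\ge0$. Let $\mathbb M$ be the space of symmetric trace-free $3\times3$ matrices. We write $Dv$ and $Wv$ for the symmetric and skew parts of $\nabla v$, and $[S,W]=SW-WS$. For $\gamma\ge0$ consider
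$$
\begin{aligned}
\partial_tv+v\cdot\nabla v-\mu\Delta v+\nabla\pi&=\eta\operatorname{div}S+f,\qquad \operatorname{div}v=0,\\
\partial_tS+v\cdot\nabla S+[S,Wv]+\partial p(S)-\gamma\Delta S&\ni\eta Dv,
\end{aligned}\tag{1}
$$
with $v=0$ and $\gamma\,\partial_nS=0$ on $\partial\Omega$, and with initial data $(v_0,S_0)$.

Put $V=H^1_{0,\sigma}(\Omega)$, $Q_t=(0,t)\times\Omega$, $\|\cdot\|=\|\cdot\|_{L^2(\Omega)}$ and $\mathcal P(S)=\int_\Omega p(S)$. We assume the following.

**(H)** The density $p:\mathbb M\to[0,\infty]$ is convex and lower semicontinuous, with $p(0)=0$. The data satisfy $v_0\in L^2_\sigma(\Omega)$, $f\in L^2_{\rm loc}([0,T_*);H^{-1})$ and $S_0\in L^2(\Omega;\mathbb M)$, with $S_0\in K:=\overline{\operatorname{dom}p}$ a.e.

The condition $S_0\in K$ is necessary for the initial value to be attained. The motivating example, from geodynamics, is $\gamma=0$ with
$$
p(s)=\tfrac a2|s|^2\ \text{ for }|s|\le\sigma_{\rm yield},\qquad p(s)=\infty\ \text{ otherwise}.\tag{2}
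$$

For $\gamma>0$, a *generalized solution* is a pair $(v,S)$ with the following properties for every $T<T_*$. First,
$$v\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;V),\qquad S\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1).$$
Second, the momentum equation with initial value $v_0$ holds against smooth, compactly supported solenoidal test fields, and for a.e. $t$
$$
\tfrac12\|v(t)\|^2+\int_{Q_t}\big(\mu|\nabla v|^2+\eta S:\nabla v\big)\le\tfrac12\|v_0\|^2+\int_0^t\langle f,v\rangle .\tag{3}
$$
Third, for every $\mathbb M$-valued $Z\in H^1(0,T;L^2)\cap L^2(0,T;H^1)\cap L^\infty(Q_T)$ and a.e. $t<T$,
$$
\begin{aligned}
\tfrac12\|S(t)-Z(t)\|^2+\int_{Q_t}\Big(&\partial_tZ:(S-Z)+p(S)-p(Z)+\gamma\nabla S:\nabla(S-Z)\\
&-(v\cdot\nabla S+[S,Wv]):Z-\eta Dv:(S-Z)\Big)\le\tfrac12\|S_0-Z(0)\|^2 .
\end{aligned}\tag{4}
$$

### 1.2 Previous results

Generalized solutions exist for every $\gamma>0$, even with a larger class of test functions. This is due to Eiter, Hopf and Mielke [12]; the form above is [11, Theorem 3.2].

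For $\gamma=0$, Eiter, Hopf and Lasarzik [11, Theorem 4.2] obtain *energy-variational solutions* as weak limits. The stress equation is replaced by a relative energy inequality with the weight
$$\mathcal K(Z)=C\big(\|Z\|_{L^\infty}^2+\|\nabla Z\|_{L^3}^2\big),$$
which compensates for the unidentified weak limit of $[S,Wv]$. Later work refines this concept and extends it to other models [1, 7, 10], but does not give weak solutions of (1) for $\gamma=0$. Eiter [10] notes that, for these plastic models, weak solutions have been obtained only after adding diffusion. For a related morphoelastic system, the vanishing-diffusion limit in [3] contains an unidentified "Jaumann defect".

Weak solutions with $\gamma=0$ are known when $\partial p$ is linear, by Lions and Masmoudi [14]. Related results cover shear-dependent viscosity [4] and the FENE-P, Giesekus and Phan-Thien–Tanner models [15]. None of these treats a multivalued flow rule such as (2). In [11] the Lions–Masmoudi method is described as unavailable for nonlinear, nonsmooth potentials.

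### 1.3 What is new

**Theorem 1.** Assume (H). Let $\gamma_n\downarrow0$, and let $(v_n,S_n)$ be any generalized solutions of (1) with $\gamma=\gamma_n$. There are a subsequence and a triple $(v,S,G)$ such that the following hold for every $T<T_*$.

**(a) Strong convergence.** For all $1\le r<2$,
$$S_n\to S\ \text{ in }L^\infty(0,T;L^2),\qquad v_n\to v\ \text{ in }L^r(0,T;V).$$
In particular $[S_n,Wv_n]\to[S,Wv]$ in $L^r(0,T;L^1)$. The velocity $v$ lies in $L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;V)$ and satisfies the weak momentum equation and (3).

**(b) The stress equation.** We have $S\in C([0,T];L^2)$, $S(0)=S_0$, $\sqrt t\,G\in L^1(Q_T;\mathbb M)$, and
$$
\partial_tS+\operatorname{div}(S\otimes v)+[S,Wv]+G=\eta Dv\ \text{ in }\mathcal D'(Q_T),\qquad G\in\partial p(S)\ \text{ a.e.}\tag{5}
$$
The stress equation also holds as an ordinary differential inclusion along almost every particle path.

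**(c) Energy equality and variational inequality.** For every $t\in[0,T]$,
$$
\tfrac12\|S(t)\|^2+\int_{Q_t}\big(p(S)+p^*(G)\big)=\tfrac12\|S_0\|^2+\eta\int_{Q_t}Dv:S,\tag{6}
$$
where $p^*$ is the convex conjugate. Moreover, for every $\mathbb M$-valued $Z\in W^{1,1}(0,T;L^2)\cap L^2(0,T;W^{1,3}\cap L^\infty)$,
$$
\begin{aligned}
\tfrac12\|S(t)-Z(t)\|^2&+\int_{Q_t}\big(p(S)-p(Z)\big)\\
&+\int_{Q_t}\big(\partial_tZ+v\cdot\nabla Z+[Z,Wv]-\eta Dv\big):(S-Z)\le\tfrac12\|S_0-Z(0)\|^2 .
\end{aligned}\tag{7}
$$

**(d) The plastic strain rate.** If $\mathcal P(S_0)<\infty$, then $G\in L^1(Q_T)$. If in addition $p$ is isotropic, that is, $p(RsR^\top)=p(s)$ for all $R\in SO(3)$, then for every $t\in[0,T]$
$$
2\mathcal P(S(t))+\int_{Q_t}|G|^2\le2\mathcal P(S_0)+\eta^2\int_{Q_t}|Dv|^2 .\tag{8}
$$

Since generalized solutions exist, **system (1) with $\gamma=0$ has a global weak solution.** For the potential (2), the theorem gives $|S|\le\sigma_{\rm yield}$ and $G=(a+\lambda)S$. Here the plastic multiplier satisfies $0\le\lambda\in L^2(Q_T)$ and $\lambda(\sigma_{\rm yield}-|S|)=0$.

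The theorem also removes the weight from [11, Theorem 4.2].

**Corollary 2.** The pair $(v,S)$ is an energy-variational solution, in the sense of [11, Definition 4.1], of type $\mathcal K\equiv0$ and hence of every type. Solutions of type $\mathcal K\equiv0$ exist even without the condition $S_0\in K$.

In particular, the weak–strong uniqueness result [11, Corollary 4.7] applies to our solutions.

We assume no growth, smoothness or strict convexity of $p$. We do use that $\mathcal P=\int_\Omega p$ is an integral functional, as does [11, Proposition 4.8]. The existence theorem in [11] also allows nonlocal or $x$-dependent potentials, about which we make no claim.

### 1.4 Method

The proof has four steps.

1. From the global inequality (4) we extract local inequalities that compare $S_n$ with constant matrices (Section 3). They do not involve $\partial p(S_n)$, for which we have no bound.
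2. We bound the oscillations of $\nabla v_n$ pointwise by those of $S_n$ (Section 4).
3. Along each particle path we replace the constant matrix by the solution of a differential inclusion. This excludes oscillations and identifies the flow rule at the same time (Sections 5 and 6).
4. We exclude concentrations using the sign of the stress–velocity coupling (Section 7).

The idea of step 2, and that of transporting a defect along the flow, come from Lions and Masmoudi [14, 15]. Comparison with constants follows Kruzhkov's entropies and Bénilan's integral solutions [5].

## 2. Preliminaries

For $A,B\in\mathbb M$ and skew $W$ we have $[A,W]\in\mathbb M$, $|[A,W]|\le2|A||W|$ and $[A,W]:A=0$. Hence
$$[A,W]:B=-[B,W]:A,\qquad [A,W]:(A-B)=[B,W]:(A-B).\tag{9}$$

Every $K$-valued $L^2$ function is an $L^2$ limit of simple functions with values in $\operatorname{dom}p$. Extending these by zero and mollifying shows that it is also an $L^2$ limit of smooth functions on which $\mathcal P$ is finite.

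By a diagonal argument it suffices to prove Theorem 1 for a fixed $T<T_*$; note that (5) determines $G$. We write $Q=Q_T$ and use four standard results.

**(Y) Young measures** [2]. A bounded sequence $U_n$ in $L^2(Q;\mathbb R^d)$ has a subsequence generating probability measures $\nu_{t,x}$. Write $\langle F\rangle=\int F\,d\nu_{t,x}$.

- If $F$ is continuous and $F(U_n)$ is equi-integrable, then $F(U_n)\rightharpoonup\langle F\rangle$ in $L^1$.
- If $F\ge0$ is lower semicontinuous and $\varphi\ge0$ is bounded, then $\int\varphi\langle F\rangle\le\liminf\int\varphi F(U_n)$.
- Adding a fixed function to $U_n$ translates $\nu$. Adding a sequence that tends to zero in measure leaves $\nu$ unchanged.
- If $\nu$ is a.e. a Dirac mass, then $U_n$ converges in measure.

**(F) Flows** [8, Lemma II.1 and Section III]. Extend $v\in L^2(0,T;V)$ by zero to $\mathbb R^3$. There is a flow $X$ such that, for a.e. $y$, the curve $X(\cdot,y)$ is absolutely continuous, $\partial_tX=v(t,X)$ and $X(0,y)=y$. Up to null sets, each $X(t,\cdot)$ and the map $(t,y)\mapsto(t,X(t,y))$ are measure-preserving bijections with measurable inverses. Points outside $\overline\Omega$ do not move, so $\Omega$ is invariant. We write
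$$\theta^\sharp(t,y)=\theta(t,X(t,y)).$$
If $\theta\in L^2((0,T)\times\mathbb R^3)$ and the index $\varepsilon$ denotes mollification in $x$, then $v\cdot\nabla\theta_\varepsilon-\operatorname{div}(v\theta)_\varepsilon\to0$ in $L^1$.

**(B) Differential inclusions** [6, Theorem 3.6 and Lemma 3.3]. For $F\in L^2(0,T;\mathbb M)$ and $u_0\in K$ there is a unique $u\in C([0,T])\cap H^1_{\rm loc}((0,T])$ with $u(0)=u_0$ and
$$\zeta:=F-u'\in\partial p(u)\quad\text{a.e.}$$
The function $p(u)$ is locally absolutely continuous on $(0,T]$, with $p(u)'=\zeta:u'$. If $u_0\in\operatorname{dom}p$, then $u\in H^1(0,T)$ and $p(u)$ is absolutely continuous on $[0,T]$. Two solutions with the same $F$ satisfy $|u-\tilde u|\le|u_0-\tilde u_0|$.

**(S) The Stokes system in $\mathbb R^3$** (maximal regularity, see [13]). Let $1<q<\infty$ and $A\in L^q((0,T)\times\mathbb R^3)^{3\times3}$. The problem
$$\partial_tz-\mu\Delta z+\nabla\pi=\operatorname{div}A,\qquad\operatorname{div}z=0,\qquad z(0)=0$$
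has a solution $z=\mathcal SA$, linear in $A$, with $\|z\|_{L^q(0,T;W^{1,q})}+\|\pi\|_{L^q}\le C\|A\|_{L^q}$.

### The weak limit

Add (3) to (4) with $Z=0$. This bounds

- $v_n$ in $L^\infty(0,T;L^2)\cap L^2(0,T;V)$, and hence in $L^{10/3}(Q)$;
- $S_n$ in $L^\infty(0,T;L^2)$;
- $\sqrt{\gamma_n}\,\nabla S_n$ in $L^2(Q)$ and $p(S_n)$ in $L^1(Q)$.

The momentum equation bounds $\partial_tv_n$ in $L^{4/3}(0,T;V^*)$. By the Aubin–Lions lemma, along a subsequence,
$$v_n\rightharpoonup v\text{ in }L^2(0,T;V),\qquad v_n\to v\text{ in }L^3(Q),\qquad S_n\overset{*}{\rightharpoonup}S\text{ in }L^\infty(0,T;L^2).$$
The limit has $v\in L^\infty(0,T;L^2_\sigma)$ and satisfies the weak momentum equation.

We may assume that $(S_n,\nabla v_n)$ generates a Young measure, whose variables we call $(s,\xi)$. Then
$$\langle s\rangle=S,\qquad\langle\xi\rangle=\nabla v,\qquad\langle|s|^2+|\xi|^2+p(s)\rangle\in L^1(Q).$$
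We set
$$w_n=v_n-v,\qquad E_n=S_n-S,\qquad e=\tfrac12\langle|s-S|^2\rangle\in L^1(Q).$$

## 3. Local inequalities for generalized solutions

For $m\ge1$ and $E\in\mathbb M$ define
$$g_m(E)=\Big(1+\frac{|E|^2}{m^2}\Big)^{-1/2},\qquad\beta_m(E)=m\sqrt{m^2+|E|^2}-m^2,\qquad H_m(E)=\tfrac12|E|^2-\beta_m(E).$$
Then $\beta_m'(E)=g_m(E)E$ and $|\beta_m'|\le m$. As $m\to\infty$, we have $g_m\uparrow1$ and $\beta_m\uparrow\frac12|E|^2$.

The Hessian $\beta_m''$ has eigenvalue $g_m^3$ in the radial direction and $g_m$ in the others. Therefore
$$0\le\beta_m''\le\beta_N''\le I\qquad\text{for }m\le N.\tag{10}$$
Also $H_N(E)=\frac12\big(\sqrt{N^2+|E|^2}-N\big)^2$, so $H_N(E)\ge|E|^2/8$ when $|E|\ge2N$.

For $k\in\operatorname{dom}p$ put
$$R_k(s,\xi)=p(k)-p(s)+\big(\eta\xi_{\rm sym}-[k,\xi_{\rm skw}]\big):(s-k).$$

**Lemma 3.** Let $(v,S)$ be a generalized solution for some $\gamma>0$. For all $k\in\operatorname{dom}p$, $m\ge1$ and $0\le\varphi\in C_c^\infty([0,T)\times\mathbb R^3)$,
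$$
\begin{aligned}
\int_Q\Big(-\beta_m(S-k)(\partial_t\varphi+v\cdot\nabla\varphi)&+\gamma\nabla\varphi\cdot\nabla\beta_m(S-k)\Big)\\
&\le\int_\Omega\varphi(0)\beta_m(S_0-k)+\int_Q\varphi\,g_m(S-k)R_k(S,\nabla v).
\end{aligned}\tag{11}
$$
For all $N\ge1$ and a.e. $t$,
$$\int_\Omega H_N(S(t))\le\int_\Omega H_N(S_0)+\eta\int_{Q_t}Dv:\big(S-\beta_N'(S)\big).\tag{12}$$

*Proof.* By scaling we may assume $\varphi\le1$. Fix $N\ge m$ and let
$$\Lambda(t,x,E)=\beta_N(E)-\varphi(t,x)\beta_m(E).$$
Primes denote derivatives in $E$. We have $\Lambda'=\vartheta E$ with $\vartheta=g_N-\varphi g_m\in[0,1]$. Moreover $|\Lambda'|\le N$, and $0\le\Lambda''\le I$ by (10).

Put $E=S-k$. We would like to use $Z=k+\Lambda'(E)$ in (4), and we regularize in time to do so.

Choose smooth $S_0^\kappa\to S_0$ in $L^2$, converging so slowly that $\kappa\big(\|S_0^\kappa\|_{H^1}^2+\mathcal P(S_0^\kappa)\big)\to0$ as $\kappa\downarrow0$. Define
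$$S^\kappa(t)=\exp(-t/\kappa)S_0^\kappa+\frac1\kappa\int_0^t\exp\Big(\frac{\tau-t}\kappa\Big)S(\tau)\,d\tau .$$
Then $\kappa\partial_tS^\kappa=S-S^\kappa$, and $S^\kappa\to S$ in $L^2(0,T;H^1)$. Define $p^\kappa$ by the same formula with $p(S_0^\kappa)$ and $p(S)$ in place of $S_0^\kappa$ and $S$. Then $p^\kappa\to p(S)$ in $L^1(Q)$, and $p(S^\kappa)\le p^\kappa$ by Jensen's inequality.

Set
$$E^\kappa=S^\kappa-k,\qquad Y^\kappa=\Lambda'(E^\kappa),\qquad Z^\kappa=k+Y^\kappa.$$
The functions $Z^\kappa$ are admissible in (4), uniformly bounded, and converge to $Z$ in $L^2(0,T;H^1)$. Along a sequence $\kappa\to0$, we also have $S^\kappa\to S$ a.e. and $S^\kappa(t)\to S(t)$ in $L^2$ for a.e. $t$. We insert $Z^\kappa$ in (4) and treat the terms in turn.

*Time terms.* Split $S-Z^\kappa=(E-E^\kappa)+(E^\kappa-Y^\kappa)$. We have
$$\partial_tZ^\kappa=\Lambda''(E^\kappa)\partial_tE^\kappa-\partial_t\varphi\,\beta_m'(E^\kappa),\qquad E-E^\kappa=\kappa\partial_tE^\kappa.$$
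Since $\Lambda''\ge0$,
$$\partial_tZ^\kappa:(E-E^\kappa)\ge-\partial_t\varphi\,\beta_m'(E^\kappa):(E-E^\kappa),$$
and the right side tends to zero in $L^1(Q)$. The chain rule gives
$$\partial_tZ^\kappa:(E^\kappa-Y^\kappa)=\partial_t\Big(\tfrac12|E^\kappa|^2-\Lambda(E^\kappa)-\tfrac12|E^\kappa-Y^\kappa|^2\Big)-\partial_t\varphi\,\beta_m(E^\kappa).$$
In the limit, the values of $\frac12\|E^\kappa-Y^\kappa\|^2$ at times $0$ and $t$ cancel the two squared norms in (4). Note also that $\frac12|E|^2-\Lambda=H_N+\varphi\beta_m$.

*Potential.* With $\vartheta^\kappa=\vartheta(E^\kappa)$ we have $Z^\kappa=(1-\vartheta^\kappa)k+\vartheta^\kappa S^\kappa$. By convexity, $p(Z^\kappa)\le(1-\vartheta^\kappa)p(k)+\vartheta^\kappa p^\kappa$. Hence
$$\liminf_{\kappa\to0}\int_{Q_t}\big(p(S)-p(Z^\kappa)\big)\ge\int_{Q_t}(1-\vartheta)\big(p(S)-p(k)\big).$$

*Remaining terms.* These converge to the same expressions with $Z$ in place of $Z^\kappa$, since $v\cdot\nabla S$ and $[S,Wv]$ lie in $L^1(Q)$. Using $\Lambda''\le I$, then $v(\tau)\in V$, and then (9), we obtain
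$$
\begin{aligned}
\nabla S:\nabla(S-Z)&\ge\nabla\varphi\cdot\nabla\beta_m(E),\\
-\int_\Omega(v\cdot\nabla S):Z&=\int_\Omega\varphi\,v\cdot\nabla\beta_m(E)=-\int_\Omega\beta_m(E)\,v\cdot\nabla\varphi,\\
-[S,Wv]:Z-\eta Dv:(S-Z)&=(1-\vartheta)\big([k,Wv]-\eta Dv\big):E .
\end{aligned}
$$

Altogether, for a.e. $t$ and with $E(0)=S_0-k$,
$$
\begin{aligned}
\Big[\int_\Omega\big(H_N(E)+\varphi\beta_m(E)\big)\Big]_0^t
&+\int_{Q_t}\Big(-\beta_m(E)(\partial_t\varphi+v\cdot\nabla\varphi)+\gamma\nabla\varphi\cdot\nabla\beta_m(E)\Big)\\
&\le\int_{Q_t}\big(1-g_N(E)+\varphi g_m(E)\big)R_k(S,\nabla v).
\end{aligned}
$$
The choice $\varphi=0$, $k=0$ gives (12). For (11), take $t$ beyond the time support of $\varphi$, drop $H_N(E(t))\ge0$, and let $N\to\infty$. Dominated convergence applies because $R_k(S,\nabla v)\in L^1(Q)$. ∎

## 4. Oscillations of the velocity gradient

From now on $(v,S)$ is the weak limit from Section 2.

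**Lemma 4.** Almost everywhere in $Q$,
$$\langle|\xi-\nabla v|^2\rangle\le2(\eta/\mu)^2\,e .$$

*Proof.* We first remove the concentrating part of $E_n$. Let $\Pi_l$ be the projection of $\mathbb M$ onto the closed ball of radius $l$. For fixed $l$,
$$|\Pi_lE_n|^2\rightharpoonup\langle\min(|s-S|^2,l^2)\rangle,$$
and the right side tends to $2e$ in $L^1$ as $l\to\infty$. Since $C(\overline Q)$ is separable, we can choose $l_n\to\infty$ so slowly that $A_n=\Pi_{l_n}E_n$ satisfies
$$\int_Q\varphi|A_n|^2\to2\int_Q\varphi e\qquad\text{for all }\varphi\in C(\overline Q).\tag{13}$$
Moreover $\int_Q|E_n-A_n|^{3/2}\le l_n^{-1/2}\int_Q|E_n|^2\to0$. Hence $A_n\rightharpoonup0$ in $L^2(Q)$, and
$$B_n:=\eta(E_n-A_n)-(v_n\otimes v_n-v\otimes v)\to0\quad\text{in }L^{3/2}(Q).$$

Extend $A_n$ and $B_n$ by zero. Let $z_n=\mathcal S(\eta A_n)$, with pressure $\pi_n$, and let $\tilde z_n=\mathcal SB_n$. By (S), $\tilde z_n\to0$ in $L^{3/2}(0,T;W^{1,3/2})$. Also $z_n\rightharpoonup0$ in $L^2(0,T;H^1)$, $\pi_n$ is bounded in $L^2$, and $\partial_tz_n$ is bounded in $L^2(0,T;H^{-1})$. The Aubin–Lions lemma gives $z_n\to0$ in $L^2(Q)$.

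The remainder $r_n=w_n-z_n-\tilde z_n$ is solenoidal and tends to zero in $L^{3/2}(Q)$. Its gradient is bounded in $L^{3/2}(Q)$. Testing the equations with curls shows that
$$(\partial_t-\mu\Delta)\operatorname{curl}r_n=0\quad\text{in }\mathcal D'(Q).$$
By interior estimates for the heat equation, $\operatorname{curl}r_n$ is locally bounded in every $C^j$. It tends to zero in distributions, and therefore in $C^1_{\rm loc}(Q)$.

Since $-\Delta r_n=\operatorname{curl}\operatorname{curl}r_n$, interior elliptic estimates give $\nabla r_n\to0$ in $L^{3/2}_{\rm loc}(Q)$. Thus $\nabla z_n-\nabla w_n\to0$ in measure, and $\nabla z_n$ and $\nabla w_n$ generate the same Young measure.

Now test the equation for $z_n$ with $\varphi z_n$, where $0\le\varphi\in C_c^\infty(Q)$:
$$\int_Q\varphi\big(\mu|\nabla z_n|^2+\eta A_n:\nabla z_n\big)=\int_Q\Big(\tfrac12|z_n|^2\partial_t\varphi+(\pi_nI-\mu\nabla z_n-\eta A_n):(z_n\otimes\nabla\varphi)\Big)\to0 .$$
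The left side is at least $\int_Q\varphi\big(\frac\mu2|\nabla z_n|^2-\frac{\eta^2}{2\mu}|A_n|^2\big)$. By (Y) and (13),
$$\int_Q\varphi\langle|\xi-\nabla v|^2\rangle\le\liminf_n\int_Q\varphi|\nabla z_n|^2\le2(\eta/\mu)^2\int_Q\varphi e .$$
Since $\varphi$ is arbitrary, the lemma follows. ∎

## 5. The stress does not oscillate

For $\theta,h\in L^1(0,T)$ we say that *$\theta'\le h$ with initial value $\theta_0$* if $\theta'\le h$ holds in $\mathcal D'(-1,T)$ after extending $\theta$ by $\theta_0$ and $h$ by $0$ to negative times. This implies $\theta(t)\le\theta_0+\int_0^th$ for a.e. $t$.

**Lemma 5.** Let $\theta\in L^2(Q)$, $\theta_0\in L^2(\Omega)$ and $h\in L^1(Q)$ satisfy
$$-\int_Q\theta(\partial_t\varphi+v\cdot\nabla\varphi)\le\int_\Omega\theta_0\varphi(0)+\int_Qh\varphi$$
for all $0\le\varphi\in C_c^\infty([0,T)\times\mathbb R^3)$. Then, for a.e. $y\in\Omega$, we have $\theta^\sharp(\cdot,y)'\le h^\sharp(\cdot,y)$ with initial value $\theta_0(y)$.

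*Proof.* Extend all functions by zero outside $\Omega$. For $t<0$ put $\theta=\theta_0$, $h=0$, $v=0$ and $X(t,y)=y$. Then $\partial_t\theta+\operatorname{div}(v\theta)\le h$ in $\mathcal D'((-1,T)\times\mathbb R^3)$.

Mollify in space. By (F),
$$\partial_t\theta_\varepsilon+v\cdot\nabla\theta_\varepsilon\le h_\varepsilon+\rho_\varepsilon,\qquad\rho_\varepsilon\to0\text{ in }L^1.$$
Next mollify in time at scale $\delta$. The new commutator $v\cdot\nabla\theta_{\varepsilon,\delta}-(v\cdot\nabla\theta_\varepsilon)_\delta$ tends to zero in $L^1_{\rm loc}$ as $\delta\to0$, because $v$ and $\nabla\theta_\varepsilon$ lie in $L^2$.

We thus obtain smooth $\theta_j$ and functions $h_j$ with $\theta_j\to\theta$ and $h_j\to h$ in $L^1_{\rm loc}$. They satisfy $\partial_t\theta_j+v\cdot\nabla\theta_j\le h_j$ a.e., on time intervals exhausting $(-1,T)$. The chain rule gives $\theta_j^\sharp(\cdot,y)'\le h_j^\sharp(\cdot,y)$ for a.e. $y$.

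The flow preserves measure. So, along a subsequence and for a.e. $y$, we have $\theta_j^\sharp(\cdot,y)\to\theta^\sharp(\cdot,y)$ and $h_j^\sharp(\cdot,y)\to h^\sharp(\cdot,y)$ in $L^1_{\rm loc}(-1,T)$. The inequality passes to the limit. ∎

**Proposition 6.** We have $e=0$ a.e., so $S_n\to S$ in measure. For a.e. $y$, the function $S^\sharp(\cdot,y)$ agrees a.e. with a function $\sigma\in C([0,T])\cap H^1_{\rm loc}((0,T])$ satisfying
$$\sigma'+\partial p(\sigma)\ni F:=\eta(Dv)^\sharp-[\sigma,(Wv)^\sharp],\qquad\sigma(0)=S_0(y),\tag{14}$$
and $F\in L^2(0,T;\mathbb M)$.

*Proof. Step 1: inequalities along paths.* Apply (11) to $(v_n,S_n)$ and let $n\to\infty$, with $k$ and $m$ fixed.

The diffusion term is $O(\sqrt{\gamma_n})$. The sequences $\beta_m(S_n-k)$ and $g_m(S_n-k)\big(R_k(S_n,\nabla v_n)+p(S_n)\big)$ are continuous functions of $(S_n,\nabla v_n)$ and are bounded in $L^2(Q)$. The function $g_m(s-k)p(s)$ is nonnegative and lower semicontinuous. Finally, $v_n\to v$ in $L^2(Q)$. By (Y), the hypothesis of Lemma 5 holds with
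$$\theta=\langle\beta_m(s-k)\rangle,\qquad\theta_0=\beta_m(S_0-k),\qquad h=\langle g_m(s-k)R_k(s,\xi)\rangle .$$

Choose a countable set $K_0\subset\operatorname{dom}p$ containing $0$ such that the points $(k,p(k))$, $k\in K_0$, are dense in the graph of $p$ over $\operatorname{dom}p$. Almost every $y$ has the following properties:

- the conclusion of Lemma 5 holds for all $k\in K_0$ and $m\in\mathbb N$;
- $\sigma_0:=S_0(y)\in K$;
- $\langle|s|^2+|\xi|^2+p(s)\rangle^\sharp(\cdot,y)\in L^1(0,T)$;
- Lemma 4 holds at $(t,X(t,y))$ for a.e. $t$.

Fix such a $y$. Write $\sigma=S^\sharp(\cdot,y)$, write $e$ for $e^\sharp(\cdot,y)$, and define $F\in L^1(0,T)$ as in (14). Let $m\to\infty$ by dominated convergence in time. This gives
$$\big(e+\tfrac12|\sigma-k|^2\big)'\le\langle R_k\rangle^\sharp\quad\text{with initial value }\tfrac12|\sigma_0-k|^2 .$$

Expanding $R_k$ about the means of $s$ and $\xi$, we find
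$$\langle R_k\rangle\le p(k)-\langle p\rangle+\big(\eta Dv-[k,Wv]\big):(S-k)+(\eta+2|k|)\big\langle|\xi-\nabla v|\,|s-S|\big\rangle .$$
Jensen's inequality gives $\langle p\rangle\ge p(S)$. By Lemma 4 and Cauchy–Schwarz, the last average is at most $2(\eta/\mu)e$. Using (9), we obtain for all $k\in K_0$
$$\big(e+\tfrac12|\sigma-k|^2\big)'\le p(k)-p(\sigma)+F:(\sigma-k)+c(1+|k|)e,\tag{15}$$
with the same initial value and with $c=c(\eta,\mu)$.

Here $p(\sigma)$ and $F:\sigma=\eta(Dv)^\sharp:\sigma$ are integrable. Taking $k=0$ shows that $\sigma\in L^\infty(0,T)$. Hence $F\in L^2(0,T)$.

*Step 2: replacing $k$ by a curve.* Let $u_0\in\operatorname{dom}p$, and let $u\in H^1(0,T)$ solve $u'+\partial p(u)\ni F$ with $u(0)=u_0$, as in (B).

Put $q=e+\frac12|\sigma|^2$. Extend (15) to negative times according to our convention, and mollify it with a kernel supported in $(0,\delta)$. Since $p(k)\ge0$, for all $t\in[0,T)$ and $k\in K_0$ we get
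$$q_\delta'-\sigma_\delta':k\le p(k)-p(\sigma)_\delta+(F:\sigma)_\delta-F_\delta:k+c(1+|k|)e_\delta .$$
Also $q_\delta(0)=\frac12|\sigma_0|^2$ and $\sigma_\delta(0)=\sigma_0$.

By the choice of $K_0$, this inequality holds for all $k\in\operatorname{dom}p$. Take $k=u(t)$ and add $u':(u-\sigma_\delta)$ to both sides. The left side becomes $\big(q_\delta-\sigma_\delta:u+\frac12|u|^2\big)'$. Integrate and let $\delta\to0$. For a.e. $t$,
$$
\begin{aligned}
e(t)+\tfrac12|\sigma(t)-u(t)|^2\le\tfrac12|\sigma_0-u_0|^2&+\int_0^t\big(p(u)-p(\sigma)+(F-u'):(\sigma-u)\big)\\
&+c\int_0^t(1+|u|)e .
\end{aligned}
$$
The first integrand is nonpositive because $F-u'\in\partial p(u)$, so we drop it.

Now let $u_0\to\sigma_0$. By (B), $u$ converges uniformly to the solution $\bar u$ with initial value $\sigma_0$. Thus
$$e(t)+\tfrac12|\sigma(t)-\bar u(t)|^2\le c\big(1+\|\bar u\|_{L^\infty(0,T)}\big)\int_0^te\qquad\text{for a.e. }t.$$
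Gronwall's lemma gives $e=0$ and $\sigma=\bar u$ a.e. on this path. Since the flow is a measure-preserving bijection, $e=0$ a.e. in $Q$. ∎

## 6. Proof of Theorem 1 (b), (c) and (d)

Let $\sigma(t,y)$ and $F(t,y)$ be as in (14). Put $\zeta=F-\partial_t\sigma$ and define $G$ by $G^\sharp=\zeta$. These functions are measurable, and $G\in\partial p(S)$ a.e.

**Energy equality and continuity.** Along almost every path,
$$\partial_t\tfrac12|\sigma|^2+\zeta:\sigma=\eta(Dv)^\sharp:\sigma,\qquad\zeta:\sigma=p(\sigma)+p^*(\zeta)\ge0 .\tag{16}$$
Hence
$$M(y):=\sup_t|\sigma(t,y)|\le|S_0(y)|+\eta\int_0^T|(Dv)^\sharp(t,y)|\,dt,$$
so $M\in L^2(\Omega)$. By dominated convergence, $\sigma\in C([0,T];L^2)$.

Choose the representative $S(t)=\sigma(t)\circ X(t,\cdot)^{-1}$. Then $\|S(t)\|=\|\sigma(t)\|$ is continuous in $t$. So is
$$\int_\Omega S(t):\psi=\int_\Omega\sigma(t):\psi(X(t,\cdot))$$
for every $\psi\in C(\overline\Omega;\mathbb M)$. Therefore $S\in C([0,T];L^2)$ and $S(0)=S_0$. Integrating (16) in $t$ and $y$ gives (6).

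**Bounds on $G$.** By (B), $\partial_tp(\sigma)+|\zeta|^2=\zeta:F$. Therefore
$$2\,\partial_tp(\sigma)+|\zeta|^2\le|F|^2 .\tag{17}$$
Moreover,
$$\|F(\cdot,y)\|_{L^2(0,T)}\le(\eta+2M(y))\,\|(\nabla v)^\sharp(\cdot,y)\|_{L^2(0,T)},$$
and the right side belongs to $L^1(\Omega)$.

Multiply (17) by $(t-\varepsilon)_+$, integrate, and let $\varepsilon\to0$. This gives
$$\int_0^Tt|\zeta|^2\,dt\le T\int_0^T|F|^2\,dt+2\int_0^Tp(\sigma)\,dt .$$
Taking square roots and integrating in $y$ shows that $\sqrt t\,G\in L^1(Q)$.

If $\mathcal P(S_0)<\infty$, we integrate (17) directly and get
$$\int_0^T|\zeta|^2\,dt\le\int_0^T|F|^2\,dt+2p(S_0(y)).$$
In the same way, $G\in L^1(Q)$.

Suppose also that $p$ is isotropic. For $\zeta\in\partial p(s)$, skew $W$ and all $\tau\in\mathbb R$, the subgradient inequality gives
$$\zeta:\big(\exp(-\tau W)\,s\,\exp(\tau W)-s\big)\le0.$$
Differentiating at $\tau=0$ yields $\zeta:[s,W]=0$. So (17) holds with $\eta(Dv)^\sharp$ in place of $F$, and integration gives (8).

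**The equation.** For $\Psi\in C_c^\infty(Q;\mathbb M)$,
$$\partial_t(\sigma:\Psi^\sharp)=(F-\zeta):\Psi^\sharp+\sigma:(\partial_t\Psi+v\cdot\nabla\Psi)^\sharp .$$
All terms are integrable. Integrating over $Q$ and changing variables gives (5).

**The variational inequality.** Let $Z$ be as in (c). We may assume $p(Z)\in L^1(Q_t)$, since otherwise (7) is trivial.

Approximate $Z$ by smooth functions in $W^{1,1}(0,T;L^2)\cap L^2(0,T;H^1)$. Their material derivatives converge in $L^1(Q)$. Hence, for a.e. $y$, the function $Z^\sharp(\cdot,y)$ has an absolutely continuous representative with derivative $(\partial_tZ+v\cdot\nabla Z)^\sharp$. By (14), (9) and the subgradient inequality,
$$\partial_t\tfrac12|\sigma-Z^\sharp|^2\le p(Z^\sharp)-p(\sigma)-\big(\partial_tZ+v\cdot\nabla Z+[Z,Wv]-\eta Dv\big)^\sharp:(\sigma-Z^\sharp).$$
The expression in large parentheses lies in $L^1(0,T;L^2)$, because $v\in L^2(0,T;L^6)$. Also $S-Z\in L^\infty(0,T;L^2)$. Integrating over $Q_t$ gives (7). ∎

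## 7. Proof of Theorem 1 (a)

We know that $S_n\to S$ in measure. It remains to exclude concentrations, including at the boundary.

**Step 1: the coupling has a sign.** Let $L$ be the Stokes operator on $L^2_\sigma(\Omega)$, defined by its quadratic form, so that $\|L^{1/2}u\|=\|\nabla u\|$ on $V$. Let $a_n\in C([0,T];L^2_\sigma)\cap L^2(0,T;V)$ solve
$$\partial_ta_n+\mu La_n=\eta\operatorname{div}E_n\ \text{ in }V^*,\qquad a_n(0)=0.$$
It satisfies the energy identity
$$\tfrac12\|a_n(t)\|^2+\mu\int_{Q_t}|\nabla a_n|^2=-\eta\int_{Q_t}E_n:\nabla a_n .\tag{18}$$
Since $E_n\rightharpoonup0$, linearity and the Aubin–Lions lemma give $a_n\to0$ in $L^2(Q)$. Hence $b_n:=w_n-a_n\to0$ in $L^2(Q)$ as well.

The function $b_n$ solves
$$\partial_tb_n+\mu Lb_n=c_n:=v\cdot\nabla v-v_n\cdot\nabla v_n,\qquad b_n(0)=0,$$
and $c_n$ is bounded in $L^1(0,T;L^{3/2})$. Testing with the eigenfunctions of $L$ gives
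$$b_n(t)=\int_0^t\exp(-\mu(t-\tau)L)\,c_n(\tau)\,d\tau .$$

On $V$ we have $\|u\|_{L^3}\le C\|u\|^{1/2}\|L^{1/2}u\|^{1/2}$. With the spectral theorem this gives
$$\|L^{5/8}\exp(-\mu\tau L)\psi\|_{L^3}\le C\tau^{-7/8}\|\psi\|\qquad(\psi\in L^2_\sigma).$$
By duality, $L^{5/8}\exp(-\mu\tau L)$ maps $L^{3/2}$ to $L^2_\sigma$ with norm at most $C\tau^{-7/8}$. This is integrable in $\tau$, so $L^{5/8}b_n$ is bounded in $L^1(0,T;L^2)$.

The interpolation inequality $\|\nabla b_n\|\le\|b_n\|^{1/5}\|L^{5/8}b_n\|^{4/5}$ and Hölder's inequality now give
$$b_n\to0\quad\text{in }L^1(0,T;V).\tag{19}$$
By (18), the contribution of $a_n$ to $\eta\int_{Q_t}E_n:\nabla w_n$ is nonpositive. Therefore
$$\sup_{t\le T}\ \eta\int_{Q_t}E_n:\nabla w_n\le\eta\|E_n\|_{L^\infty(0,T;L^2)}\|\nabla b_n\|_{L^1(0,T;L^2)}\to0 .\tag{20}$$

**Step 2: equi-integrability.** Apply (12) to $(v_n,S_n)$ and write
$$Dv_n:\big(S_n-\beta_N'(S_n)\big)=\nabla w_n:E_n+\nabla v:E_n+Dv_n:\big(\beta_N'(S)-\beta_N'(S_n)\big)+Dv_n:\big(S-\beta_N'(S)\big).$$
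The first term is controlled by (20). The functions $t\mapsto\int_{Q_t}\nabla v:E_n$ are equicontinuous and tend to zero pointwise, hence uniformly. The third term tends to zero in $L^1(Q)$, because $\beta_N'$ is bounded and continuous and $S_n\to S$ in measure. Thus
$$\limsup_n\ \operatorname*{ess\,sup}_{t<T}\int_\Omega H_N(S_n(t))\le\int_\Omega H_N(S_0)+C\|S-\beta_N'(S)\|_{L^2(Q)},\tag{21}$$
with $C$ independent of $N$. The right side tends to zero as $N\to\infty$.

Since $H_N(E)\ge|E|^2/8$ for $|E|\ge2N$, the sequence $|S_n|^2$ is equi-integrable. Vitali's theorem gives $S_n\to S$ in $L^2(Q)$.

By (18), $a_n\to0$ in $L^2(0,T;V)$. With (19), $w_n\to0$ in $L^1(0,T;V)$. As $w_n$ is bounded in $L^2(0,T;V)$, it tends to zero in $L^r(0,T;V)$ for all $r<2$. The strong convergence of $S_n$ and lower semicontinuity also allow us to pass to the limit in (3).

**Step 3: uniformity in time.** Let $t_n\in(0,T)$ be a Lebesgue point of $S_n:(0,T)\to L^2$, and suppose that $t_n\to t_0\in[0,T]$ along a subsequence. Since $S$ is continuous, it suffices to show that $S_n(t_n)\to S(t_0)$ in $L^2$.

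The essential supremum in (21) also bounds the values at Lebesgue points, so $|S_n(t_n)|^2$ is equi-integrable. We therefore need only convergence in measure.

Put $S_n(t)=S(t)=S_0$ for $t<0$. Fix $k\in\operatorname{dom}p$ and $0\le\psi\in C_c^\infty(\mathbb R^3)$, and let
$$\alpha_n(t)=\int_\Omega\psi\,\beta_1(S_n(t)-k).$$
We have $g_1(s-k)R_k(s,\xi)\le p(k)+(\eta+2|k|)|\xi|$. So (11) gives
$$\alpha_n'\le C\big(1+\|\nabla v_n\|+\gamma_n\|\nabla S_n\|\big)\quad\text{with initial value }\int_\Omega\psi\,\beta_1(S_0-k).$$
The right side is bounded in $L^2(0,T)$. Hence
$$\alpha_n(t_n)\le\alpha_n(\tau)+C\sqrt{t_n-\tau}\qquad\text{for a.e. }\tau\in(-1,t_n).$$
Average over $\tau\in(t_0-2\delta,t_0-\delta)$. Let $n\to\infty$ using Step 2, and then let $\delta\to0$. We obtain
$$\limsup_n\int_\Omega\psi\,\beta_1(S_n(t_n)-k)\le\int_\Omega\psi\,\beta_1(S(t_0)-k).$$

Since $\beta_1(S_n(t_n)-k)$ is bounded in $L^2$, this inequality extends to indicator functions $\psi$. By summation, we may then replace $k$ by any simple function $\Sigma$ with values in $\operatorname{dom}p$, and $\psi$ by $1$. As $\beta_1$ is $1$-Lipschitz and $\beta_1(0)=0$,
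$$\limsup_n\int_\Omega\beta_1\big(S_n(t_n)-S(t_0)\big)\le2\|S(t_0)-\Sigma\|_{L^1}.$$
The right side can be made arbitrarily small, because $S(t_0)\in K$ a.e. Thus $S_n(t_n)\to S(t_0)$ in measure. This completes the proof of Theorem 1. ∎

## 8. Proof of Corollary 2

The test pairs in [11, Definition 4.1] are $(\tilde v,Z)$, where $Z$ is as in Theorem 1(c) and $\tilde v\in H^1(0,T;V^*)\cap L^2(0,T;V)$ satisfies a Serrin condition. Put $w=v-\tilde v$ and $E=S-Z$, and define the residuals
$$
\begin{aligned}
\mathcal A^{(1)}&=\partial_t\tilde v+\tilde v\cdot\nabla\tilde v-\mu\Delta\tilde v-\eta\operatorname{div}Z-f,\\
\mathcal A^{(2)}&=\partial_tZ+\tilde v\cdot\nabla Z+[Z,W\tilde v]-\eta D\tilde v .
\end{aligned}
$$

Combine (3) with the momentum equation tested by $\tilde v$. This is the classical Navier–Stokes computation, as in [11, Proposition 3.6], and it gives
$$\tfrac12\|w(t)\|^2+\int_{Q_t}\big(\mu|\nabla w|^2-(w\cdot\nabla w)\cdot\tilde v+\eta E:\nabla w\big)+\int_0^t\langle\mathcal A^{(1)},w\rangle\le\tfrac12\|w(0)\|^2 .$$
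By (9), inequality (7) reads
$$\tfrac12\|E(t)\|^2+\int_{Q_t}\Big(p(S)-p(Z)+\big(\mathcal A^{(2)}+w\cdot\nabla Z\big):E-[E,Ww]:Z-\eta E:\nabla w\Big)\le\tfrac12\|E(0)\|^2 .$$
The sum of these two inequalities is exactly the relative energy inequality of [11, Definition 4.1] with $\mathcal K\equiv0$. By [11, Proposition 4.4], a solution of one type is also a solution of every larger type.

Finally, let $S_0\in L^2(\Omega;\mathbb M)$ be arbitrary. Apply Theorem 1 with the pointwise projection $\Pi_KS_0$ as initial stress. If $p(Z)\in L^1(Q_t)$ for some $t>0$, then $Z(0)\in K$ a.e. by continuity, and so
$$\|\Pi_KS_0-Z(0)\|\le\|S_0-Z(0)\|.$$
Otherwise the relative energy inequality is trivial. In both cases it holds with the datum $S_0$. ∎
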